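# GEE inference for clustered binary data with proportionally many covariates and a fixed design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without sparsity, the theory of generalized estimating equations (GEE) requires the number of covariates $p$ to be of smaller order than the number of clusters $n$. The exact theories of logistic regression with $p\asymp n$ require a random design. We construct a corrected GEE estimator and a corrected sandwich formula for fixed designs in which $p/n$ stays between two positive constants, the upper one sufficiently small. Only the marginal means are modelled, and the working correlation may be misspecified. Apart from bounded eigenvalues, the design has to satisfy one condition: a small fraction of the clusters cannot carry much of the information in any direction. Covariates may be strongly dependent across clusters, and the hat matrix need not be close to diagonal. Every linear contrast is estimated consistently. For all but $o(p)$ coefficients, confidence intervals and Wald tests have asymptotically exact level, with widths arbitrarily close to those of the fixed-$p$ theory. Without the design condition, consistent estimation of contrasts can be impossible.

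## 1. Introduction

How many covariates can a regression model contain before its confidence intervals become invalid? For independent data, the question goes back to Huber (1973) and Portnoy (1988). For clustered binary data, Wang (2011) showed that the GEE estimator of Liang and Zeger (1986) is asymptotically normal, with a valid sandwich variance, when $p^3/n\to0$. This extended the fixed-$p$ theory of Xie and Yang (2003).

Later work has treated more general equations and larger dimensions. Gauss and Nagler (2024) give a general theory for estimating equations of diverging dimension. Lin et al. (2024) show that plug-in inference typically fails at $p\asymp n^{1/2}$, and that the jackknife extends its range to about $n^{2/3}$. Chang and Kuchibhotla (2026) reach $p\log^2n=o(n)$ for functionals such as linear projection parameters. In all these results $p/n\to0$.

A second line of research lets $p/n$ converge to a positive constant (El Karoui et al., 2013; Donoho and Montanari, 2016). Sur and Candès (2019) proved that the logistic maximum likelihood estimator is then biased, and showed how to adjust it when the covariates are Gaussian. Extensions, such as Zhao, Sur and Candès (2022), Montanari and Saeed (2022) and Sterzinger (2026), continue to draw on the randomness of independent rows.

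Much less is known for fixed designs. Lei, Bickel and El Karoui (2018) proved that strongly convex regression M-estimators are normal around their own means, under delocalization conditions, and left variance estimation open. Dudeja, Lu and Sen (2023) and Gorini et al. (2026) analyze iterative algorithms for certain delocalized matrices with little or no randomness.

The GEE setting adds three difficulties. The dependence within clusters is unspecified, the estimating function is not a gradient, and the analysis is conditional on the covariates. Those covariates may be serially or spatially dependent, or shared by relatives, so that one cluster strongly influences the fitted values of another.

We ask whether valid inference is still possible when $p$ is proportional to $n$, and what it requires of the design. We find that it is possible whenever the design is *uniformly integrable* across clusters, in the sense of condition (A2) below, and $p/n$ is below a positive constant. This condition involves neither the true parameter nor the law of the responses. Under it, we obtain:

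- consistent estimation of every linear contrast;
- asymptotic normality around the true value for all but $o(p)$ coefficients;
- a sandwich formula that is consistent for those coefficients.

The design conditions of Wang (2011) alone do not suffice for the first conclusion, with any estimator. To our knowledge these results are new even for independent responses. Unlike Wang's theorem, ours does not guarantee root-$n$ inference for a contrast chosen in advance.

The main idea is to split the influence of the responses on the fitted values into a sparse part and a part with small entries. The sparse part is unknown, but it can be estimated and subtracted. What remains is Gaussian, and its effect on the score can be removed exactly.

Several ingredients are borrowed.

- The corrected score is the conditional score of Stefanski and Carroll (1987).
- Subtracting self-influence is the cavity idea; see Opper and Winther (2001).
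- Our analysis uses a divergence-free iteration like those of Ma and Ping (2017) and Dudeja, Lu and Sen (2023).
- Normality comes from the inequality of Chatterjee (2009), as in Lei, Bickel and El Karoui (2018).
- The variance correction is a nonlinear relative of that of Cattaneo, Jansson and Newey (2018).
- We also use an energy-increment argument from regularity theory (Tao, 2006), and mutual information to control data reuse (Russo and Zou, 2016).

Section 2 reviews GEE and introduces the corrected score. Section 3 defines the estimator and proves the main theorems. Section 4 gives examples of designs, and Section 5 discusses extensions. The lemmas are proved in the Appendix.

## 2. Generalized estimating equations

Cluster $i=1,\dots,n$ has a response $Y_i\in\{0,1\}^m$ and a nonrandom $m\times p$ covariate matrix $X_i$. The cluster size $m$ is fixed. Clusters are independent, and
$$\mathbb EY_i=\pi(\eta_i^0),\qquad \eta_i^0=X_i\beta_0,$$
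where $\pi(t)=1/(1+e^{-t})$ acts entrywise. The joint law of $Y_i$ is otherwise arbitrary and may vary with $i$. Dependence on $n$ is suppressed.

Given a working correlation matrix $\widehat R$, the GEE estimator solves
$$\sum_iX_i^T\Omega(X_i\beta)\{Y_i-\pi(X_i\beta)\}=0,\qquad \Omega(\eta)=\Delta^{1/2}(\eta)\widehat R^{-1}\Delta^{-1/2}(\eta).$$
We take $\Delta(\eta)=\operatorname{diag}\{\pi'(\chi(\eta_a))\}$. Here $\chi$ is smooth with bounded derivatives, equals the identity on $[-b,b]$, and satisfies $|\chi(t)|\le\min(|t|,b+1)$. Thus the usual weights are changed only at extreme linear predictors.

Let $\Omega_i$ be $\Omega(\eta_i^0)$ evaluated at the limit $\overline R$ of $\widehat R$. Put $\Lambda_i^0=\Omega_i\operatorname{diag}\{\pi'(\eta_i^0)\}$ and $H=\sum_iX_i^T\Lambda^0_iX_i$. The covariance given by the fixed-$p$ theory is
$$\Sigma^{\rm cl}=H^{-1}\Big\{\sum_iX_i^T\Omega_i\operatorname{Cov}(Y_i)\Omega_i^TX_i\Big\}H^{-T}.$$

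When $p\asymp n$, fitted linear predictors have errors of constant order. We therefore need a score that stays unbiased under such errors. For $s>0$, let
$$\phi(\xi,y)=\sum_{a=1}^m\Big[y_a\{1-\pi(\xi_a+\tfrac s2)\}\,\Omega(\xi+\tfrac s2e_a)-(1-y_a)\,\pi(\xi_a-\tfrac s2)\,\Omega(\xi-\tfrac s2e_a)\Big]e_a ,$$
where $e_a$ is the $a$th unit vector. At $s=0$ this is the GEE score. For any fixed working correlation,
$$\mathbb E\phi(\xi,y)=0\quad\text{if }\xi\sim N(\eta,sI)\text{ is independent of }y\text{ and }\mathbb Ey=\pi(\eta).\tag{2.1}$$
To see this, note that the densities of $\xi+\frac s2e_a$ and $\xi-\frac s2e_a$ at $t$ have ratio $e^{t_a-\eta_a}$, and that
$$\pi(\eta_a)\{1-\pi(t_a)\}e^{t_a-\eta_a}=\{1-\pi(\eta_a)\}\pi(t_a).$$

## 3. Asymptotic properties when $p\asymp n$

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Let $N=nm$, let $Z$ be the $N\times p$ matrix with blocks $Z_i=n^{-1/2}X_i$, and put $\gamma=\sqrt n\beta$. Then $\eta^0=Z\gamma_0$. Block diagonal matrices have $m\times m$ blocks.

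### 3.1. The corrected GEE estimator

The construction uses two constants, $\delta\in(0,\frac12)$ and a small $\rho>0$. We set $s=2\rho$.

**Step 1: auxiliary randomization.** Fix densities $\mu_0,\mu_1$ on $[-1,2]$ that are smooth and positive there, with means $0$ and $1$ and common variance $\delta$. To *jitter* $v\in[0,1]$ is to replace it by a draw from $(1-v)\mu_0+v\mu_1$, generated by the quantile transform of a fresh normal variable. The draw has mean $v$. Jitter each response once, obtaining $\widetilde Y_i$. Then $\mathbb E\widetilde Y_i=\mathbb EY_i$ and $\operatorname{Cov}(\widetilde Y_i)=\operatorname{Cov}(Y_i)+\delta I$.

Assign the clusters to folds $f=0,1$ by independent fair coins. Let $w_i^f=2$ if cluster $i$ is in fold $f$, and $w_i^f=0$ otherwise. Draw independent vectors $z^0,z^1\sim N(0,I_N)$.

Let $L_0=1$ and $L_{k+1}=e^{L_k}$. Let $\mathcal T_k$ be the convex set of matrices, of whichever shape is needed, that have operator norm at most $\rho$ and whose rows and columns have $\ell_1$-norm at most $L_k$. Let $\Pi_k$ be the Frobenius projection onto $\mathcal T_k$. With $J$ the largest integer such that $L_{3J}\le n$, draw a *level* $j$ uniformly from $\{J,\dots,2J-1\}$. Write $\mathcal T=\mathcal T_j$ and $\Pi=\Pi_j$.

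**Step 2: the estimating equations.** A *calibration* is a triple $\theta=(\Gamma,V,G)$ of members of $\mathcal T$. Here $\Gamma$ and $V$ are $N\times N$, $V$ is symmetric, and $G$ is $p\times N$. Let $\phi^f(\xi)$ have blocks $w_i^f\phi(\xi_i,\widetilde Y_i)$. The equations for fold $f$ are
$$Z^T\phi^f(\xi)=0,\qquad \xi=Z\gamma-\Gamma\phi^f(\xi)+(sI-V)^{1/2}z^f.\tag{3.1}$$
We take the root whose $\gamma$ lies within $\rho^{2/5}\sqrt n$ of the full-sample working-independence estimator of $\gamma_0$. The fold estimate is $\gamma-G\phi^f(\xi)$.

The *profile* of the fit is the pair $x=(\Lambda,Q)$ of block diagonal matrices with blocks
$$\Lambda_i=-\partial\phi_i^f/\partial\xi_i,\qquad Q_i=\phi_i^f(\phi_i^f)^T.$$
Its entries are truncated to $[-C_0,C_0]$, where $C_0$ is so large that truncation is inactive when $\|\widehat R-\overline R\|\le\rho$.

**Step 3: calibration.** Given a profile $x$ and a calibration $\theta$, consider the linearized equations
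$$Z^Tv=0,\qquad \zeta=Z\gamma-\Gamma v,\qquad v=r-\Lambda\zeta.\tag{3.2}$$
Their solution is $\gamma=Br$ and $\zeta=Kr$, where, with $W=(I-\Lambda\Gamma)^{-1}$,
$$B=(Z^TW\Lambda Z)^{-1}Z^TW,\qquad K=ZB-\Gamma W(I-\Lambda ZB).$$
Define
$$M=Q-\Lambda V\Lambda^T,\qquad P=B-G(I-\Lambda K),$$
$$\Psi(\theta;x)=\big(\Pi(\Gamma+K),\ \Pi(KMK^T),\ \Pi(B)\big).$$
Let $\ell_n=\lceil\log n\rceil+2$, and let $\Theta(x)$ be the $\ell_n$th iterate of $\Psi(\cdot\,;x)$ started at zero.

At a fixed point, $\Gamma$ removes the large entries of $K$, and $G$ does the same for $B$. The matrix $V$ is the sparse part of the covariance of the fitted values. The last term of (3.1) raises that covariance to $sI$, as (2.1) requires.

**Step 4: alternation.** Put $\theta_0=0$. In round $\ell=1,\dots,\ell_n$, solve (3.1) on fold $\ell\bmod2$ with calibration $\theta_{\ell-1}$. Call the fold estimate $\widetilde\gamma_\ell$ and the profile $x_\ell$, and let $S_\ell$ be $PMP^T$ evaluated at $(\theta_{\ell-1},x_\ell)$.

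Next jitter the entries of $x_\ell$, mapping $[-C_0,C_0]$ affinely to $[0,1]$ and back, and keeping $Q$ symmetric. Call the result $\widetilde x_\ell$, and put $\theta_\ell=\Theta(\widetilde x_\ell)$. Any quantity that is undefined is set to zero.

The corrected GEE estimator and the corrected sandwich are
$$\widetilde\beta=\frac{\widetilde\gamma_{\ell_n-1}+\widetilde\gamma_{\ell_n}}{2\sqrt n},\qquad \widehat\Sigma=\frac{S_{\ell_n-1}+S_{\ell_n}}{4n}.$$

### 3.2. Existence and consistency

We impose the following conditions.

**(A1)** $|\beta_0|\le b_1$, and the eigenvalues of $n^{-1}\sum_iX_i^TX_i$ lie in $[b_2,b_3]\subset(0,\infty)$.

**(A2)** There is a nondecreasing function $\omega$, not depending on $n$, with $\omega(0+)=0$, such that for every set $S$ of at least $p$ clusters,
$$\lambda_{\max}\Big(n^{-1}\sum_{i\in S}X_i^TX_i\Big)\le\omega(|S|/n).$$

**(A3)** $\widehat R\to\overline R$ in probability, where $\overline R$ is positive definite. It need not be the true correlation.

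**(A4)** $\liminf p/n>0$ and $p/n\le\kappa_0$.

The constants are chosen in this order. First $b$ is taken large. Then $\delta$ is arbitrary, and $\rho$ is taken small. Finally $\kappa_0>0$ is chosen with $\max\{\kappa_0,\omega(\kappa_0)\}\le\rho^4$. These choices depend only on $m,b_1,b_2,b_3,\omega,\overline R$ and $\delta$, and are in force throughout. Generic constants $c,C$ do not depend on $n$ or $\rho$, unless we say otherwise.

**Remark 1.** Condition (A2) is a one-sided restricted isometry condition on $X^T$. It places no restriction on which clusters resemble each other. Condition (A1) allows dense coefficient vectors and unbounded linear predictors.

Put $Q_i^0=2\Omega_i\operatorname{Cov}(\widetilde Y_i)\Omega_i^T$. A profile is *admissible* if its entries are at most $3C_0$ in absolute value and
$$\|Z^T(\Lambda-\Lambda^0)Z\|+\|Z^T(Q-Q^0)Z\|\le\epsilon_\rho:=C_1\{\rho^{1/6}+\omega(\rho^{1/3})\},$$
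where $C_1$ is a sufficiently large constant. Let $\Sigma^\delta$ be $\Sigma^{\rm cl}$ with $\operatorname{Cov}(\widetilde Y_i)$ in place of $\operatorname{Cov}(Y_i)$.

**Lemma 3.1.** *With probability tending to one, for both folds and every calibration, (3.1) has exactly one root in the region of Step 2. This root satisfies $|\gamma-\gamma_0|+|\xi-\eta^0|\le C\sqrt{\rho n}$, and its profile is admissible. The jittered profiles of all rounds are also admissible with probability tending to one.*

**Lemma 3.2.** *Uniformly over admissible profiles and all calibrations, the matrices $K$, $B$, $KMK^T$ and $PMP^T$ are bounded in operator norm and $C$-Lipschitz in $(\theta,x)$ in Frobenius norm. Moreover, $\|PMP^T-2n\Sigma^\delta\|\le C\epsilon_\rho$, and*
$$\|\Psi(\theta;x)-\Psi(\theta';x')\|_F\le C\rho\,(\|\theta-\theta'\|_F+\|x-x'\|_F)+o(\sqrt n).$$

Iterating the last inequality gives
$$\begin{aligned}\|\Theta(x)-\Theta(x')\|_F&\le C\rho\|x-x'\|_F+o(\sqrt n),\\ \|\Theta(x)-\theta\|_F&\le2\|\Psi(\theta;x)-\theta\|_F+o(\sqrt n).\end{aligned}\tag{3.3}$$

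We need some terminology for sequences of possibly random matrices or vectors whose dimensions are $O(n)$. Let $[A]_\lambda$ denote entrywise soft thresholding, $a\mapsto\operatorname{sign}(a)(|a|-\lambda)_+$. Quantities defined only on an event of probability tending to one are set to zero off that event.

- $A$ is *bounded* if $\|A\|=O(1)$ surely.
- $A$ is *negligible* if $\mathbb E\|A\|_F^2=o(n)$.
- Along a sequence of levels $j$, a bounded $A$ is *flat* if $[A]_{1/L_{j+k}}$ is negligible for every fixed $k\ge0$.
- A bounded $A$ is *weakly flat* if $[A]_\lambda$ is negligible for every fixed $\lambda>0$. Flat matrices are weakly flat.
- A function $A$ of a standard Gaussian vector $g$ is *tame* if, for each $\epsilon>0$, there are functions $A_\epsilon(g)$ with Lipschitz constants bounded in $n$ and $\limsup n^{-1}\mathbb E\|A-A_\epsilon\|_F^2\le\epsilon$.

A nonrandom calibration $\theta$ *fits* a profile $x$ if $K$, $KMK^T-V$ and $P$ are all flat.

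Define the population profile $\bar x=(\bar\Lambda,\bar Q)$ by
$$\bar\Lambda_i=-\mathbb E\nabla_\xi\phi(\xi_i,\widetilde Y_i),\qquad \bar Q_i=2\,\mathbb E\,\phi(\xi_i,\widetilde Y_i)\phi(\xi_i,\widetilde Y_i)^T.$$
Here $\xi_i\sim N(\eta_i^0,sI)$ is independent of $\widetilde Y_i$, and the working correlation is $\overline R$. This profile is admissible, since its blocks are within $C\sqrt\rho$ of $(\Lambda_i^0,Q_i^0)$. By Brouwer's theorem, $\Psi(\cdot\,;\bar x)$ has a fixed point $\theta^*=(\Gamma^*,V^*,G^*)$.

**Lemma 3.3.** *There are sets of levels, with probability tending to one, such that $\theta^*$ fits $\bar x$ along every sequence of levels drawn from them.*

The next lemma shows that noise in the profile does not matter. It explains why a profile computed from single observations can be used for calibration.

**Lemma 3.4.** *Suppose that $\theta$ fits a nonrandom admissible profile $x$. Let $\hat x$ be a tame profile with entries bounded by $3C_0$ that is admissible with probability tending to one, and suppose that $\mathbb E\hat x-x$ is negligible. Then $\theta$ fits $\hat x$, and $\Theta(\hat x)-\theta$ is negligible. The values of $PMP^T$ at $(\theta,\hat x)$ and at $(\theta,x)$ differ by a flat matrix.*

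Apply this to the fold profiles $\bar x^f=(w^f\bar\Lambda,w^f\bar Q)$. They are tame functions of the coins and have mean $\bar x$. By (D1) in the Appendix, they are admissible with probability tending to one.

Let $\Sigma$ be $(2n)^{-1}PMP^T$ evaluated at $(\theta^*,\bar x)$, and let $S^f$ be $PMP^T$ evaluated at $(\theta^*,\bar x^f)$. Markov's inequality and a diagonal argument give sets of pairs (level, split), of probability tending to one, along which, for $f=0,1$,
$$\bar x^f\text{ is admissible},\qquad\theta^*\text{ fits }\bar x^f,\qquad S^f-2n\Sigma\text{ is flat}.\tag{3.4}$$
We may also require that the events in Lemma 3.1 have conditional probability tending to one. **In all remaining proofs we condition on a sequence of such pairs.** Convergence along every such sequence implies unconditional convergence. Given the split, the two folds are independent.

The *oracle fit* on fold $f$ solves (3.1) with $\theta^*$ and $\overline R$. Denote its score by $\phi^*$, its profile by $x^*$ and its fold estimate by $\widetilde\gamma^*$.

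Call a vector $v$ *almost normal with covariance $S$* if the following holds outside a nonrandom set of $o(n)$ coordinates. For each fixed $l$, the law of any $l$ coordinates of $v$ is uniformly within $o(1)$ of the corresponding marginal of $N(0,S)$, in the bounded Lipschitz metric $d_{BL}$.

**Lemma 3.5.** *The oracle profile $x^*$ is tame, and $\mathbb Ex^*-\bar x^f$ and $\mathbb E\phi^*$ are negligible. For each $\epsilon>0$ there is a vector $v^f$ such that*
$$\mathbb P\big(|\widetilde\gamma^*-\gamma_0-v^f|>\epsilon\sqrt n\big)\to0.$$
*The vector $v^f$ is almost normal with covariance $S^f$, and has negligible mean and bounded covariance matrix. The vectors $v^0$ and $v^1$ are independent.*

**Lemma 3.6.** *For $\ell\in\{\ell_n-1,\ell_n\}$, with the oracle fit taken on the same fold,*
$$|\widetilde\gamma_\ell-\widetilde\gamma^*|+\|x_\ell-x^*\|_F+\|\theta_{\ell-1}-\theta^*\|_F=o_p(\sqrt n).$$

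**Theorem 3.7 (Existence and consistency).** *Under (A1)–(A4), every step of the construction is well defined with probability tending to one. For every $\epsilon>0$,*
$$\sup_{|\alpha|=1}\mathbb P\big(|\alpha^T(\widetilde\beta-\beta_0)|>\epsilon\big)\to0.$$

*Proof.* The first claim follows from Lemmas 3.1 and 3.2. By Lemmas 3.5 and 3.6, for each $\epsilon>0$,
$$\mathbb P\Big(\big|\sqrt n(\widetilde\beta-\beta_0)-\tfrac12(v^0+v^1)\big|>2\epsilon\sqrt n\Big)\to0.\tag{3.5}$$
Uniformly in $\alpha$, the variable $\alpha^Tv^f$ has mean $o(\sqrt n)$ and variance $O(1)$. Since $\epsilon$ is arbitrary, the second claim follows. ∎

**Remark 2.** Ordinary GEE does not have this property. Already for $m=1$ and a Gaussian design, it is inconsistent in the direction of $\beta_0$ (Sur and Candès, 2019).

### 3.3. Asymptotic normality of the corrected estimator

Fix $l\ge1$ and put $q=\lfloor p/l\rfloor$. Let $\mathcal I_1,\dots,\mathcal I_q$ be any disjoint sets of $l$ coefficients each. A subscript $\mathcal I$ selects a subvector or a principal submatrix.

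**Theorem 3.8 (Asymptotic normality).** *Under (A1)–(A4), the eigenvalues of $n\Sigma$ are bounded away from zero and infinity, and*
$$\frac1q\sum_{a=1}^qd_{BL}\Big(\Sigma_{\mathcal I_a}^{-1/2}(\widetilde\beta-\beta_0)_{\mathcal I_a},\ N(0,I_l)\Big)\to0 .$$

*Proof.* Since $\operatorname{Cov}(\widetilde Y_i)\ge\delta I$, the eigenvalues of $n\Sigma^\delta$ lie in some interval $[c,C]$. By Lemma 3.2, the same holds for $n\Sigma$ when $\rho$ is small.

Every weakly flat matrix $F$ satisfies
$$\sum_a\mathbb E\|F_{\mathcal I_a}\|_F^2\le2ql^2\lambda^2+2\mathbb E\|[F]_\lambda\|_F^2\quad\text{for all }\lambda>0,\tag{3.6}$$
so the left side is $o(n)$.

By independence, $(v^0+v^1)/2$ is almost normal with covariance $(S^0+S^1)/4$. By (3.4) and (3.6), this covariance can be replaced by $n\Sigma$ on all but $o(q)$ of the sets $\mathcal I_a$. Since $q\asymp n$, (3.5) shows that the remainder contributes at most a constant times $\epsilon+o(1)$ to the average distance. Let $\epsilon\to0$. ∎

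### 3.4. Sandwich covariance formula and large-sample Wald test

**Theorem 3.9.** *Under (A1)–(A4),*
$$\frac1q\sum_{a=1}^q\big\|n\widehat\Sigma_{\mathcal I_a}-n\Sigma_{\mathcal I_a}\big\|\to0\quad\text{in probability}.$$
*With probability tending to one, $\widehat\Sigma$ is positive definite and $\|n\widehat\Sigma-n\Sigma^{\rm cl}\|\le C_2\delta$, where $C_2$ does not depend on $\delta$.*

*Proof.* By Lemmas 3.2 and 3.6, each of the last two matrices $S_\ell$ is within $o_p(\sqrt n)$, in Frobenius norm, of $PMP^T$ evaluated at $(\theta^*,x^*)$. By Lemmas 3.4 and 3.5, the latter differs from $S^f$ by a flat matrix. The first claim now follows from (3.4) and (3.6).

For the second, Lemmas 3.1 and 3.2 give $\|n\widehat\Sigma-n\Sigma^\delta\|\le C\epsilon_\rho$. For small $\rho$, this is less than both $\delta$ and half the smallest eigenvalue of $n\Sigma^\delta$. Finally, $\Sigma^\delta-\Sigma^{\rm cl}$ is $\delta$ times a matrix of norm $O(1/n)$ that does not involve $\delta$. ∎

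**Corollary 3.10.** *Under (A1)–(A4), there is a nonrandom set of $o(p)$ indices $a$ outside which, uniformly,*
$$\widehat\Sigma_{\mathcal I_a}^{-1/2}(\widetilde\beta-\beta_0)_{\mathcal I_a}\to N(0,I_l)\quad\text{in distribution}.$$
*For these indices, the Wald statistic converges to $\chi_l^2$ under the null hypothesis. In particular, for all but $o(p)$ coefficients, the interval $\widetilde\beta_k\pm z_{\alpha/2}\widehat\Sigma_{kk}^{1/2}$ has coverage tending to $1-\alpha$.*

*Proof.* Combine Theorems 3.8 and 3.9, and apply Markov's inequality to the average over $a$. ∎

**Remark 3.** The conditions are invariant under rotations of the covariates. The corollary therefore applies to any orthonormal basis of contrasts, with the estimator computed in that basis. By Theorem 3.9, exact coverage is obtained at essentially the classical width.

## 4. Examples of designs

**Proposition 4.1.** *Let $X$ be a random $N\times p$ matrix such that $\mathbb E\exp\{(u^TXv)^2/\sigma^2\}\le2$ for all unit vectors $u$ and $v$. With probability at least $1-Ce^{-p}$, condition (A2) holds with $\omega(t)=Ct\log(e/t)$ for $t\le1$.*

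*Proof.* Fix $k\ge p$. There are at most $(en/k)^k$ sets of $k$ clusters. The norm of each corresponding submatrix is at most twice the maximum of $u^TXv$ over nets with $9^{km+p}$ pairs $(u,v)$. A union bound shows that all these squared norms are at most $Ck\log(en/k)$, with probability at least $1-e^{-k}$. Sum over $k\ge p$. ∎

**Example 1 (Dependent covariates).** Let $X=\Xi_1^{1/2}X_0\Xi_2^{1/2}$. Here $X_0$ has independent standardized sub-Gaussian entries, and $\Xi_1,\Xi_2$ have eigenvalues bounded away from zero and infinity. If $p/n$ is small, the design conditions hold with probability tending to one. The matrix $\Xi_1$ may describe serial, spatial or family dependence across clusters.

The conditions also survive duplicating every cluster. In that case some off-diagonal blocks of the hat matrix equal its diagonal blocks. Our theorems hold conditionally on such designs, for every $\beta_0$ satisfying (A1) and every within-cluster law.

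**Example 2 (Condition (A2) cannot be dropped).** Take $m=1$ and a one-way layout with $p$ cells of fixed size $T$, coded by the vectors $\sqrt p\,e_k$. Let the cell probabilities $\pi_k$ lie in $[\frac14,\frac34]$. This model satisfies (A1) and the design conditions of Wang (2011), and $p/n=1/T$ can be as small as we like. For $\alpha=p^{-1/2}\mathbf 1$,
$$\alpha^T\beta_0=p^{-1}\sum_k\operatorname{logit}\pi_k.$$

We use the classical moment-matching argument. Since the logit is not a polynomial, there are two laws on $[\frac14,\frac34]$ with the same first $T$ moments and different mean logits. Draw the $\pi_k$ independently from one law or the other. The data have the same distribution in both cases, while $\alpha^T\beta_0$ converges to two different constants. Hence no estimator satisfies the conclusion of Theorem 3.7 for all these models.

## 5. Discussions

### 5.1. Extension to general GEE

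The proofs use the logistic link only through three facts:

- the score $\phi$ is smooth, with bounded derivatives, and is affine in $y$;
- it satisfies (2.1) and is within $O(s)$ of the uncorrected score, together with its derivatives;
- the information bound (D4) in the Appendix holds.

For example, these facts hold for the probit model under working independence. There we take $\phi_a=y_a-\Phi(\xi_a/\sqrt{1-s})$, where $\Phi$ is the normal distribution function. Unbounded responses would need further arguments.

### 5.2. Related problems

The results have several limitations. The constant $\kappa_0$ is small and is not optimized. The exceptional coefficients are not identified. The estimator is randomized, and the tower of levels yields no useful rate of convergence, so we make no claim about finite samples.

The main questions left open are whether (A2) permits root-$n$ inference for every contrast, and what happens when the cluster size grows with $n$.

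## Appendix

We use the following standard facts about Lipschitz functions $F,F'$ of a standard Gaussian vector $g$.

- **(G1)** If $F$ is vector valued and $C$-Lipschitz, then $\|\operatorname{Cov}F\|\le C^2$, and centred linear functionals of $F$ are uniformly sub-Gaussian.
- **(G2)** $\operatorname{Cov}(F,F')=\int_0^1\mathbb E\langle\nabla F(g^u),\nabla F'(g)\rangle\,du$, where $g^u=ug+\sqrt{1-u^2}\,\tilde g$ and $\tilde g$ is an independent copy of $g$.
- **(G3)** For convex $h$, $\mathbb Eh(F-\mathbb EF)\le\mathbb Eh(\frac\pi2\nu|\nabla F|)$, where $\nu$ is an independent standard normal variable (Pisier, 1986).
- **(G4)** If $F$ is twice continuously differentiable with variance $\sigma^2$, its total variation distance from $N(\mathbb EF,\sigma^2)$ is at most $2\sqrt5\,\sigma^{-2}(\mathbb E|\nabla F|^4\,\mathbb E\|\nabla^2F\|^4)^{1/4}$ (Chatterjee, 2009).
- **(G5)** Any law can be coupled with $N(0,I)$ at a mean squared distance of at most twice its relative entropy (Talagrand, 1996).

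The density of $\widetilde Y_i$ on $[-1,2]^m$ is smooth and bounded below, uniformly in $i$. By successive quantile transforms, $\widetilde Y_i$ is a bijective function of a standard Gaussian vector $g_i^Y$, with uniformly bounded first and second derivatives. Let $g^f$ consist of $z^f$ and the $g_i^Y$ in fold $f$.

### Bounds on the design

Call a vector *thin* if its $\ell_1$-norm is at most a fixed power of $\log n$. Since $L_{3J-1}\le\log n$, the rows and columns of members of $\mathcal T_{j+k}$ are thin for every fixed $k$. In the following bounds, $E$ is block diagonal.

**(D1)** If the blocks $E_i$ are independent, centred and bounded by $C$, then $\|Z^TEZ\|\le C\{\omega(\rho)+\rho\}$ with probability at least $1-2e^{-p}$.

For unit vectors $u,v$, the $\lfloor\rho n\rfloor$ largest of the numbers $|Z_iu||Z_iv|$ sum to at most $\omega(\rho)$. The squares of the others sum to at most $C/(\rho n)$. Apply Hoeffding's inequality to the latter terms, over nets of size $9^p$. The resulting deviation is $C\sqrt{p/(\rho n)}\le C\rho$.

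**(D2)** If $\|E_i\|\le C\min(1,|\zeta_i|)$ and $|\zeta|\le\rho^{1/3}\sqrt n$, then $\|Z^TEZ\|\le C\{\rho^{1/6}+\omega(\rho^{1/3})\}$.

Indeed, at most $\rho^{1/3}n$ clusters have $|\zeta_i|>\rho^{1/6}$.

**(D3)** If $v$ is thin, then $|Z^Tv|\le\rho^2|v|+n^{-1/3}$ for large $n$.

Apply (A2) to the $p$ largest entries of $v$. The remaining entries have norm at most $\|v\|_1/\sqrt p$.

**(D4)** $v^TZ^T\Lambda^0Zv\ge c|v|^2$ for all $v$.

At most $Cn/t^2$ clusters have a linear predictor exceeding $t$ in absolute value. Choose $b'$ so that the clusters exceeding $b'$ contribute at most $b_2/2$ to $Z^TZ$ in norm. On the other clusters, $\Lambda_i^0\ge c(b')I$. If no predictor in cluster $i$ exceeds $b$, then $\Lambda_i^0$ is positive definite. In every case $\|\Lambda_i^0\|\le\|\overline R^{-1}\|/4$, because $|\chi(t)|\le|t|$. The clusters exceeding $b$ therefore subtract at most $C\omega(C/b^2)$, with $C$ independent of $b$. This is small for large $b$.

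### Proof of Lemma 3.1

With working correlation $\overline R$, the profile at $\xi=\eta^0$ has independent blocks with means $(\Lambda_i^0,Q_i^0)+O(\rho)$. The score at $\eta^0$ has blocks with means $O(\rho)$. Let $\mathcal G^f$ be the event that:

- the bound (D1) holds for both components of this profile, after centring;
- $|Z^T\phi^f(\eta^0)|\le C\rho\sqrt n$;
- $|z^f|\le2\sqrt N$.

By (D1) and Hoeffding's inequality over a net, $\mathbb P(\mathcal G^f)\to1$. Given the split, $\mathcal G^f$ depends only on $g^f$.

Work on $\mathcal G^f$, with $\|\widehat R-\overline R\|\le\rho$. By (D2), the profile is admissible at every $\xi$ in
$$\mathcal R=\{\xi:|\xi-\eta^0|\le\rho^{1/3}\sqrt n\}.$$

For each $\gamma$, the second equation in (3.1) is a contraction in $\xi$. Its solution satisfies $|\xi(\gamma)-\eta^0|\le C|\gamma-\gamma_0|+C\sqrt{\rho n}$. Thus $\xi(\gamma)\in\mathcal R$ on the ball $|\gamma-\gamma_0|\le2\rho^{2/5}\sqrt n$.

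On this ball, $F(\gamma)=Z^T\phi^f(\xi(\gamma))$ has Jacobian $-Z^T\Lambda^0Z+O(\epsilon_\rho)$. By (D4),
$$(\gamma-\gamma')^T\{F(\gamma)-F(\gamma')\}\le-c|\gamma-\gamma'|^2.$$
Also $|F(\gamma_0)|\le C\sqrt{\rho n}$. Hence $(\gamma-\gamma_0)^TF(\gamma)<0$ on a sphere of radius $C'\sqrt{\rho n}$ about $\gamma_0$. Brouwer's theorem gives a root inside this sphere, and the last display makes it unique in the ball.

The same argument places the working-independence estimator within $C\rho\sqrt n$ of $\gamma_0$. The region of Step 2 therefore contains this root and no other. Jittered profiles are admissible by (D1), applied conditionally, and a union bound over the rounds. ∎

We record a stability bound. Suppose that $(\gamma,\xi)$ and $(\gamma',\xi')$, with $\xi,\xi'\in\mathcal R$, solve (3.1) with the same $\Gamma$. Allow different score maps $\phi^f,\phi'^f$, and arbitrary vectors $u,u'$ in place of the last term of (3.1). If $\phi^f$ has admissible profiles on $\mathcal R$, then
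$$|\gamma-\gamma'|+|\xi-\xi'|\le C|u-u'|+C|\phi^f(\xi')-\phi'^f(\xi')|.\tag{A.1}$$
Indeed, the differences solve a linear system of the form (3.2), with $\Lambda$ averaged over the segment from $\xi'$ to $\xi$. That average is admissible.

### Proof of Lemma 3.2

By (D4), in operator norm,
$$B=(Z^T\Lambda Z)^{-1}Z^T+O(\rho),\qquad K=Z(Z^T\Lambda Z)^{-1}Z^T+O(\rho).\tag{A.2}$$
Also $P=B+O(\rho)$ and $M=Q+O(\rho)$. This gives boundedness and the comparison with $\Sigma^\delta$. It also shows that, for admissible $\Lambda$ and $\Lambda'$,
$$\|K(\Lambda'-\Lambda)K\|\le C\epsilon_\rho.\tag{A.3}$$

If only $\Lambda$ changes, (3.2) gives
$$K'-K=-K(\Lambda'-\Lambda)K',\qquad B'-B=-B(\Lambda'-\Lambda)K'.$$
If only $\Gamma$ changes, it gives
$$K'-K=-(I-K\Lambda)(\Gamma'-\Gamma)(I-\Lambda K'),\qquad B'-B=B\Lambda(\Gamma'-\Gamma)(I-\Lambda K').$$
These identities prove the Lipschitz bounds.

By (D3) and (A.2), if $T$ has thin columns, then
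$$\|KT\|_F+\|K^TT\|_F+\|BT\|_F\le C\rho\|T\|_F+o(\sqrt n).$$
The matrices $\Lambda,M,\Gamma$ and their increments have thin rows and columns, as do their products.

In the increment of $\Gamma+K$, the bare term $\Gamma'-\Gamma$ cancels. Every remaining term in the increments of $\Gamma+K$, $KMK^T$ and $B$ contains an increment adjacent to a factor $K$, $K^T$ or $B$, possibly through $\Lambda$ or $M$. Each such term therefore gains the factor $C\rho$. Since $\Pi$ is nonexpansive, the proof is complete. ∎

### Flat matrices

Flatness is preserved by sums, by transposition and by adding bounded negligible matrices. A bounded matrix is flat if, for each $\epsilon$, it is within $\epsilon\sqrt n$ in root mean square of a flat matrix.

If $F$ is flat and $T$ belongs to $\mathcal T$ or is bounded and block diagonal, then $TF$ and $FT$ are flat. To see this, put $\lambda'=1/L_{j+k+1}$. The entries of $T(F-[F]_{\lambda'})$ are at most $CL_j\lambda'\le1/L_{j+k}$, and $T[F]_{\lambda'}$ is negligible.

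For $T\in\mathcal T$ and flat $F$, the projection inequality gives, with $\lambda=1/L_{j+1}$,
$$\|\Pi(T+F)-T\|_F^2\le\langle F,\Pi(T+F)-T\rangle\le2NL_j\lambda+C\sqrt n\,\|[F]_\lambda\|_F.$$
So $\Pi(T+F)-T$ is negligible. Since $B-G=P-G\Lambda K$, this and (3.3) show that
$$\text{if }\theta\text{ fits }x,\text{ then }\Theta(x)-\theta\text{ is negligible}.\tag{A.4}$$

### Proof of Lemma 3.3

Let $A$ be any of the three matrices $\Gamma+K$, $KMK^T$ and $B$, evaluated at $(\theta^*,\bar x)$. By the fixed-point equation, it suffices to prove that $A-\Pi_jA$ is flat.

For thin $v$ and $v'$,
$$|v^TAv'|\le\rho|v||v'|+o(1).\tag{A.5}$$
Indeed, $W=I+\Lambda\Gamma+O(\rho^2)$, so (D3) gives $|Bv'|\le C\rho^2|v'|+n^{-1/4}$. The same bound holds for $\Gamma+K=(I+\Gamma W\Lambda)ZB+O(\rho^2)$. For $KMK^T$, use $|K^Tv|\le C\rho|v|+n^{-1/4}$ on both sides.

*Step 1: a bound by an energy increment.* Let $\mathsf d_k(A)$ be the squared Frobenius distance from $A$ to $\mathcal T_k$. We claim that, for fixed $k$ and $\lambda=1/L_{j+k}$,
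$$\|[A-\Pi_jA]_\lambda\|_F^2\le\mathsf d_j(A)-\mathsf d_{j+k+2}(A)+o(n).\tag{A.6}$$

Put $S=\Pi_jA+[A-\Pi_jA]_\lambda$. Then
$$\|A-S\|_F^2\le\mathsf d_j(A)-\|[A-\Pi_jA]_\lambda\|_F^2.$$
The rows and columns of $S$ have $\ell_1$-norm at most $L'=CL_{j+k}$, so $\|S\|\le L'$. From the singular value decomposition $S=\sum\sigma uv^T$, define
$$S'=\sum\min(\sigma,\rho)uv^T,\qquad S_1=\sum(\sigma-\rho)_+^{1/2}uv^T,\qquad S_2=\sum(\sigma-\rho)_+^{1/2}vv^T.$$
Let $S''=S-S'=S_1S_2$, and let $\|S''\|_*$ be its nuclear norm.

Each of $S',S_1,S_2$ is a block of a Hölder-$\frac12$ function of the symmetric dilation of $S$. By Jackson's theorem, these functions can be approximated on $[-L',L']$ within $L'^{-2}$ by polynomials of degree $O(L'^5)$. Expanding in Chebyshev polynomials shows that the resulting matrices have rows and columns of $\ell_1$-norm at most $\exp(L'^6)\le L_{j+k+2}$.

Apply (A.5) to the columns of the approximants of $S_1$ and $S_2$. This gives
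$$\langle A,S''\rangle=\sum_a(S_1e_a)^TA(S_2e_a)\le\rho\|S_1\|_F\|S_2\|_F+o(n)=\rho\|S''\|_*+o(n).$$
Since $\langle S,S''\rangle=\|S''\|_F^2+\rho\|S''\|_*$, it follows that
$$\|A-S'\|_F^2=\|A-S\|_F^2+2\{\langle A,S''\rangle-\rho\|S''\|_*\}-\|S''\|_F^2\le\|A-S\|_F^2+o(n).$$
After rescaling by a factor $1-o(1)$, the approximant of $S'$ belongs to $\mathcal T_{j+k+2}$. This proves (A.6).

*Step 2: the increments are small at most levels.* Call a uniformly bounded family $(A_j)$ *slow* if the average of $\|A_{j+1}-A_j\|_F$ over $J\le j<2J$ is $o(\sqrt n)$. For a slow family and fixed $k$, the quantities $\mathsf d_{j+k}(A_j)$ and $\mathsf d_{j+k}(A_{j+k})$ differ on average by $o(n)$. Since $0\le\mathsf d\le Cn$ and $J\to\infty$, telescoping gives
$$\frac1J\sum_{j=J}^{2J-1}\{\mathsf d_j(A_j)-\mathsf d_{j+k}(A_j)\}=o(n).\tag{A.7}$$

The sets $\mathcal T_j$ are nested and convex, so
$$\|\Pi_{j+1}A-\Pi_jA\|_F^2\le\mathsf d_j(A)-\mathsf d_{j+1}(A).$$
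Hence $(\Pi_jA_j)$ is slow whenever $(A_j)$ is. By Lemma 3.2 and induction, each fixed iterate of $\Psi(\cdot\,;\bar x)$ started at zero is slow as a function of the level.

The $t$th iterate is within $C2^{-t}\sqrt n+o(\sqrt n)$ of $\theta^*$, uniformly in the level. So $\theta^*$ is slow, and so are the three matrices $A$. Now (A.6), (A.7), Markov's inequality and a diagonal argument over $k$ prove the lemma. ∎

### Products with centred block diagonal factors

**Lemma A.1.** *Let $l\ge1$, and let $A_0,\dots,A_l$ be nonrandom and bounded. Let $E_1,\dots,E_l$ be bounded, block diagonal and tame, with negligible means. They may depend on each other. Put*
$$\mathcal W=A_0E_1A_1\cdots E_lA_l.$$

*(i) If $A_1,\dots,A_{l-1}$ are flat, then $\mathbb E\mathcal W$ is negligible.*

*(ii) If $A_0$ is also flat, then $\mathcal W$ is flat.*

*Both statements remain true with "weakly flat" in place of "flat".*

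*Proof.* Replace each $E_a$ by a Lipschitz approximant, truncated entrywise and then centred. This changes $\mathcal W$ by an arbitrarily small multiple of $\sqrt n$ in root mean square. A block diagonal matrix is a sum of $m$ diagonal matrices, each multiplied by a cyclic shift within blocks, and these shifts can be absorbed into the $A_a$. So we may take $E_a=\operatorname{diag}(\varepsilon_a)$, with $\varepsilon_a$ centred and Lipschitz. Constants in this proof may depend on the Lipschitz constants.

We use induction on $l$. Put $\lambda=1/L_{j+k}$, $\lambda'=1/L_{j+k+1}$ and $\mathcal B_a=A_aE_{a+1}\cdots A_l$.

(i) The case $l=1$ is trivial. Otherwise, (G2) gives
$$\mathbb E(E_1\mathcal B_1)=\sum_{a=2}^l\int_0^1\mathbb E\{(\mathcal C_a\circ T_a)\mathcal B_a\}\,du .$$
Here $\circ$ is the entrywise product, $\mathcal C_a=A_1E_2\cdots A_{a-1}$ is flat by induction, and $T_a=\nabla\varepsilon_1(g^u)\nabla\varepsilon_a(g)^T$ is bounded. The claim follows from
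$$\|\mathcal C_a\circ T_a\|_F\le\lambda'\|T_a\|_F+\|T_a\|\,\|[\mathcal C_a]_{\lambda'}\|_F.$$

(ii) By induction, $\mathcal A_a=A_0E_1\cdots A_{a-1}$ is flat. Differentiating an entry of $\mathcal W$ gives
$$|\nabla\mathcal W_{bd}|^2\le C\sum_a\sum_c(\mathcal A_a)_{bc}^2(\mathcal B_a)_{cd}^2.$$
Split each $|(\mathcal A_a)_{bc}|$ into its minimum with $\lambda'$ and the excess. This yields $|\nabla\mathcal W_{bd}|\le\sigma_{bd}+\sigma'_{bd}$, where
$$\sigma_{bd}\le C\lambda',\qquad\sum\sigma_{bd}^2\le Cn,\qquad\mathbb E\sum\sigma_{bd}'^2=o(n).$$
Apply (G3) with $h(v)=(|v|-\lambda)_+^2$, which satisfies $h(v+v')\le2v^4/\lambda^2+2v'^2$. We obtain
$$\mathbb E\|[\mathcal W-\mathbb E\mathcal W]_\lambda\|_F^2\le Cn(\lambda'/\lambda)^2+o(n)=o(n).$$
Together with (i), this proves (ii).

For weak flatness, keep $\lambda$ and $\lambda'$ fixed as $n\to\infty$, and then let $\lambda'\to0$. ∎

### Proof of Lemma 3.4

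Hats denote values at $\hat x$. Put $E=\hat\Lambda-\Lambda$. A solution of (3.2) with $(\hat\Lambda,r)$ is also a solution with $(\Lambda,r-E\zeta)$. Hence, for $A\in\{K,P\}$,
$$\hat A=A(I+EK)^{-1}=A\sum_{a\ge0}(-EK)^a.$$
On the event that $\hat x$ is admissible, the series converges geometrically in operator norm, because (A.3) gives $\|(EK)^2\|\le C\epsilon_\rho$. By Lemma A.1, $\hat K$ and $\hat P$ are flat.

Write $KMK^T=V+F$, where $F$ is flat. Expand $\hat AM\hat A^T$ using $\hat A=A-\hat AEK$, and use
$$\hat M-M=(\hat Q-Q)-EV\Lambda^T-\Lambda VE^T-EVE^T.$$
The two terms containing $EVE^T$ cancel, and we are left with
$$\begin{aligned}\hat A\hat M\hat A^T-AMA^T={}&\hat A\{\hat Q-Q-EV\Lambda^T-\Lambda VE^T+EFE^T\}\hat A^T\\&-\hat AE(KMA^T)-(AMK^T)E^T\hat A^T.\end{aligned}$$

Insert the series for $\hat A$. The matrices $V\Lambda^TA^T$ and $V\Lambda^TK^T$ are flat, so every resulting term, or its transpose, is covered by Lemma A.1(ii). The difference is therefore flat.

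Taking $A=K$ shows that $\theta$ fits $\hat x$, and then (A.4) applies. Taking $A=P$ proves the last claim. ∎

### Proof of Lemma 3.5

Evaluate all matrices at $(\theta^*,\bar x^f)$. Put $U=sI-V$ and $u=U^{1/2}z^f$, and define
$$h_i(\zeta_i)=w_i^f\phi(\eta_i^0+\zeta_i,\widetilde Y_i)+\Lambda_i\zeta_i .$$
Suppose that $\zeta_i\sim N(0,sI)$ is independent of $\widetilde Y_i$. Then (2.1) and Gaussian integration by parts give
$$\mathbb Eh_i=0,\qquad\mathbb E\nabla h_i=0,\qquad\operatorname{Cov}(h_i)=M_{0,i},\tag{A.8}$$
where $M_0=Q-s\Lambda\Lambda^T$. Note that $M=M_0+\Lambda U\Lambda^T$.

Draw $r^0\sim N(0,M_0)$ independently of everything else, and define
$$\zeta^t=u+K(r^{t-1}-\Lambda u),\qquad r^t=h(\zeta^t),\qquad D_t=\nabla h(\zeta^t).$$
For fixed $t$, these are Lipschitz functions of the Gaussian inputs. In Steps 1 and 2, constants may depend on $t$.

*Step 1: joint normality.* Suppose that $\mathbb ED_1,\dots,\mathbb ED_t$ are negligible. Let $v=Ar^t+A'z^f$, where $A$ and $A'$ are nonrandom and bounded and $A$ is weakly flat. Put $A_t=A$ and $A_{\tau-1}=A_\tau D_\tau K$. These matrices are weakly flat by Lemma A.1.

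By the chain rule,
$$\nabla^2v_a=\sum_{\tau=1}^t\sum_c(A_\tau)_{ac}\,\mathcal J_{\tau c}^T(\nabla^2h_c)\mathcal J_{\tau c}.$$
Here $\mathcal J_{\tau c}$ is the Jacobian of $(\zeta_i^\tau,g_i^Y)$, for the cluster $i$ containing coordinate $c$, and $\nabla^2h_c$ is taken in these arguments. Since $\sum_c\mathcal J_{\tau c}^T\mathcal J_{\tau c}\le CI$,
$$\|\nabla^2v_a\|+\max_i|\partial v_a/\partial g_i^Y|\le C\max_{\tau,c}|(A_\tau)_{ac}|.$$
By weak flatness, the right side tends to zero in $L^4$, uniformly over $a$ outside a set of size $o(n)$.

Now take any bounded number of such coordinates, from one or several such vectors, together with any bounded number of the $g_i^Y$. Apply (G4) to their linear combinations. The centred family is asymptotically jointly Gaussian with its own covariance matrix. Since $\operatorname{Cov}(v_a,g_i^Y)=\mathbb E\,\partial v_a/\partial g_i^Y$, the coordinates of $v$ are asymptotically independent of the $g_i^Y$. By (G1), first and second moments of Lipschitz functions of the family also converge.

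*Step 2: moments.* We prove by induction that
$$\mathbb Er^t,\quad\operatorname{Cov}(r^t)-M_0,\quad\operatorname{Cov}(r^t,z^f)\quad\text{and, for }t\ge1,\ \mathbb ED_t\quad\text{are negligible}.\tag{A.9}$$
This is clear for $t=0$. Suppose that it holds up to $t-1$. Then $\mathbb E\zeta^t$ is negligible and, up to a negligible matrix,
$$\operatorname{Cov}(\zeta^t)=sI+(KMK^T-V)-K\Lambda U-U\Lambda^TK^T.$$
By (3.4), this is $sI$ plus a flat matrix.

Step 1 now shows that, outside a set of $o(n)$ clusters, $\zeta_i^t$ is asymptotically $N(0,sI)$ and independent of $\widetilde Y_i$. For two distinct such clusters, the pairs $(\zeta_i^t,\widetilde Y_i)$ are asymptotically independent, uniformly.

By (A.8), this proves the claims about $\mathbb Er^t$, $\mathbb ED_t$ and the diagonal blocks of $\operatorname{Cov}(r^t)$. The exceptional clusters contribute only $o(n)$, because $|\mathbb Er_i^t|\le C+C|\mathbb E\zeta_i^t|$ and the other quantities are bounded. It also proves that $F$, the part of $\operatorname{Cov}(r^t)$ off the diagonal blocks, is weakly flat.

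We must show that $F$ is in fact negligible. We have
$$\|F\|_F^2=\sum_i\operatorname{tr}\operatorname{Cov}\{h_i(\zeta_i^t),(Fr^t)_i\}.$$
Step 1 now applies to $Fr^t$. For all but $o(n)$ clusters, $\zeta_i^t$ and $(Fr^t)_i$ are thus asymptotically jointly Gaussian and independent of $\widetilde Y_i$. Gaussian integration by parts and $\mathbb E\nabla h_i=0$ show that the corresponding terms are $o(1)$. All terms are bounded, so $F$ is negligible.

Finally,
$$\operatorname{Cov}(r^t,z^f)=\sum_{\tau=1}^t\mathbb E(D_tKD_{t-1}\cdots KD_\tau)(I-K\Lambda)U^{1/2}$$
is negligible by Lemma A.1(i). This completes the induction.

*Step 3: comparison with the oracle fit.* Let $\xi^*$ be the oracle root, and put $\zeta^*=\xi^*-\eta^0$ and $r^*=h(\zeta^*)$. By (3.1) and (3.2),
$$\zeta^*=u+K(r^*-\Lambda u),\qquad\widetilde\gamma^*-\gamma_0=P(r^*-\Lambda u).$$

Step 2 gives $\mathbb E|\zeta^t|^2=Ns+o(n)$. By Gaussian concentration, $\eta^0+\zeta^t\in\mathcal R$ with probability tending to one. On this event and $\mathcal G^f$,
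$$\zeta^{t+1}-\zeta^*=K(\Lambda-\Lambda^{(t)})(\zeta^t-\zeta^*),$$
where $\Lambda^{(t)}$ is an average of admissible matrices. Also $\zeta^1-\zeta^*=K(r^0-r^*)$. Grouping the factors in pairs and using (A.3), we find that, for each fixed $t$ and with probability tending to one,
$$|\zeta^t-\zeta^*|+|r^t-r^*|\le C(C\epsilon_\rho)^{\lfloor(t-1)/2\rfloor}\sqrt n .$$

The score and profile at $\eta^0+\zeta^t$ are Lipschitz functions of the Gaussian inputs. By Step 2, their means are $0$ and $\bar x^f$, up to negligible terms. Since $t$ can be taken arbitrarily large, the claims about $x^*$ and $\phi^*$ follow.

Take $v^f=P(r^t-\Lambda u)$ with $t$ large. By (A.9), its mean is negligible and its covariance is $PMP^T=S^f$ up to a negligible matrix. Since $P$ is flat, Step 1 shows that $v^f$ is almost normal. ∎

### Proof of Lemma 3.6

The difficulty is that a calibration error multiplies the score vector, on which the calibration itself depends. We control this dependence by mutual information, denoted by $\operatorname{MI}$.

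Let $h(g)$ be $C$-Lipschitz with negligible mean, and let $T$ be a random matrix with $\|T\|\le a\le C$. Then
$$\mathbb E|Th(g)|^2\le C\,\mathbb E\|T\|_F^2+Ca^2\operatorname{MI}(T;g)+o(n).\tag{A.10}$$
To prove this, apply (G5) conditionally on $T$. It gives a standard Gaussian vector $g'$, independent of $T$, with $\mathbb E|g-g'|^2\le2\operatorname{MI}(T;g)$. Then bound $\mathbb E|Th(g')|^2$ by (G1).

By (A.1), the oracle score $\phi^*$ is a $C$-Lipschitz function of $g^f$ on $\mathcal G^f$. Extend it to all $g^f$ by Kirszbraun's theorem, and project the extension onto a ball of radius $C\sqrt n$. By Lemma 3.5, the result has negligible mean. Hence (A.10) applies to $\phi^*$, and it clearly applies to $z^f$.

Let $f=\ell\bmod2$, and put $\mathsf e_\ell=n^{-1}\mathbb E\|x_\ell-x^*\|_F^2$, with $x^*$ taken on fold $f$. All $o(\cdot)$ terms below are uniform in $\ell$. Events of vanishing probability contribute only such terms, since the entries of the profiles and scores and the norms of the calibrations are bounded.

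*The calibration error.* Jitter $x^*$ with the same normal variables as $x_\ell$, obtaining $\widetilde x^*$. Then $\|\widetilde x_\ell-\widetilde x^*\|_F\le C\|x_\ell-x^*\|_F$. The profile $\widetilde x^*$ is tame, is admissible with probability tending to one, and has the same mean as $x^*$. By (3.4) and Lemmas 3.4 and 3.5, $\Theta(\widetilde x^*)-\theta^*$ is negligible. Thus (3.3) gives
$$\mathbb E\|\theta_\ell-\theta^*\|_F^2\le C\rho^2n\mathsf e_\ell+o(n).\tag{A.11}$$

*The information about the other fold.* The relative entropy between the jittered laws of two numbers $v,v'$ is at most their $\chi^2$ divergence, which is at most $C(v-v')^2$. The profile $x^*$ depends only on $g^f$, which is independent of $g^{1-f}$. Using the jittered law of $x^*$ as a reference measure, we obtain
$$\operatorname{MI}(\theta_\ell;g^{1-f})\le\operatorname{MI}(\widetilde x_\ell;g^{1-f}\mid g^f)\le Cn\mathsf e_\ell.\tag{A.12}$$

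*The next round.* Put $U_\ell=sI-V_\ell$ and $U^*=sI-V^*$. Their eigenvalues lie in $[\rho,3\rho]$. Therefore
$$\|U_\ell^{1/2}-U^{*1/2}\|\le2\sqrt\rho,\qquad\|U_\ell^{1/2}-U^{*1/2}\|_F\le\rho^{-1/2}\|V_\ell-V^*\|_F.$$
Now let $\phi^*$ denote the oracle score on fold $1-f$. Combining (A.10)–(A.12) gives
$$\mathbb E\Big\{|(\Gamma_\ell-\Gamma^*)\phi^*|^2+|(G_\ell-G^*)\phi^*|^2+|(U_\ell^{1/2}-U^{*1/2})z^{1-f}|^2\Big\}\le C\rho n\mathsf e_\ell+o(n).$$

The oracle root on fold $1-f$ solves (3.1) with $\Gamma_\ell$ in place of $\Gamma^*$, provided that the last term is replaced by $U^{*1/2}z^{1-f}+(\Gamma_\ell-\Gamma^*)\phi^*$. Replacing $\overline R$ by $\widehat R$ changes the score and the profile by at most $C\sqrt n\|\widehat R-\overline R\|$. Hence (A.1) and (A3) give
$$\mathsf e_{\ell+1}\le C\rho\,\mathsf e_\ell+o(1).$$
They give the same bound for $n^{-1}\mathbb E|\widetilde\gamma_{\ell+1}-\widetilde\gamma^*|^2$, with the expectation restricted to the event of Lemma 3.1.

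For small $\rho$ we have $C\rho\le\frac12$, and $\mathsf e_1\le C$. So $\mathsf e_\ell\to0$ for $\ell\ge\ell_n-2$. Together with (A.11), this proves the lemma. ∎
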